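# Optimal Insulation with Little Material: Lens-Shaped Bodies and Non-Existence of Lipschitz Minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to choose a thermally conducting body $\Omega\subseteq\mathbb R^2$ of area $\pi$, and the distribution of an amount $m>0$ of insulating material on $\partial\Omega$, so that the temperature decays as slowly as possible. Bucur, Buttazzo, and Nitsch showed that the disk is not optimal for small $m$ and asked for a description of the optimal shape. We answer this question in the limit $m\to0^+$. The infimum of the decay rate over all Lipschitz domains is $\lambda_0\{1-\frac m\pi-\frac{(3m)^{5/3}}{20\pi}+o(m^{5/3})\}$, where $\lambda_0$ is the first Dirichlet eigenvalue of the unit disk. Bodies that realize this expansion are asymptotically lenses, namely intersections of the unit disk with a disk of radius $2$. The material concentrates on the short arc of the lens, with a parabolic profile. Moreover, no Lipschitz domain attains the infimum if $m$ is small, and no convex domain attains it if $m\le\frac32$.

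*Keywords:* optimal insulation; shape optimization; Lipschitz domain; symmetry breaking; free boundary

*AMS MSC (2020):* 35P15; 35R35; 49J45; 49Q10; 80A19

## 1. Introduction

This paper is concerned with a design problem: given the area of a *thermally conducting body* $\Omega\subseteq\mathbb R^2$ and an *amount of insulating material* $m>0$, find the body and the coating for which cooling is slowest.

A thin, poorly conducting coating with *distribution function* $\mathtt d\colon\partial\Omega\to[0,+\infty)$ acts on the temperature through the Robin condition $\mathtt d\,\partial_nu+u=0$. For $C^{1,1}$-boundaries, this was derived in [1, 7]. Antil, Kaltenbach, and Kirk (*cf*. [3]) extended the derivation to Lipschitz bodies with piece-wise flat boundary. The temperature then decays at the rate given by the first Robin eigenvalue. Minimizing this eigenvalue over all $\mathtt d$ of total mass $m$ (*cf*. [8, 14]) leads to
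$$
\lambda_m(\Omega):=\min_{w\in H^1(\Omega)\setminus\{0\}}\frac{\|\nabla w\|_\Omega^2+\frac1m\|w\|_{1,\partial\Omega}^2}{\|w\|_\Omega^2}. \tag{1.1}
$$
If $u\ge0$ is a minimizer and $c:=\frac1m\|u\|_{1,\partial\Omega}$, then $\mathtt d=u/c$ is an optimal distribution, and $u$ satisfies the Euler–Lagrange equations
$$
\begin{aligned}
-\Delta u&=\lambda_m(\Omega)u&&\text{in }\Omega,\\
-\partial_nu&=c&&\text{a.e. on }\partial\Omega\cap\{u>0\},\\
-\partial_nu&\in[0,c]&&\text{a.e. on }\partial\Omega\cap\{u=0\}.
\end{aligned}\tag{1.2}
$$
We let the body vary as well and consider
$$
\Lambda(m):=\inf\{\lambda_m(\Omega)\mid\Omega\subseteq\mathbb R^2\text{ Lipschitz domain},\ |\Omega|=\pi\}. \tag{1.3}
$$
In dimension three and higher, the corresponding infimum vanishes (*cf*. [8]).

Bucur, Buttazzo, and Nitsch (*cf*. [8]) found a threshold $m_0$ below which the optimal distribution on the unit disk $B$ is not constant and $B$ is not a stationary shape. Huang, Li, and Li (*cf*. [16]) computed this threshold, $m_0\approx1.85$, and proved that the disk is stable above it. The list of open problems in [9, Sec. 5] asks for a characterization of the optimal shape, if there is one, for small $m$.

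The available information on this shape is numerical. Bartels and Buttazzo (*cf*. [4]) computed nearly stationary shapes for $m\in\{0.4,0.9,1.4,1.9\}$, all of them convex. We refer to [5] for optimization under a convexity constraint and to [10] for a survey. For the companion problem with a heat source, the ball is optimal if the source is uniform (*cf*. [12]), and the limit $m\to0^+$ on a fixed body is treated in [13].

Our objective is to solve the problem from [9] as $m\to0^+$, with no a priori control on the competing domains. With
$$
\varepsilon:=(3m)^{1/3},\qquad L_m:=B\cap\big\{x\ \big|\ |x+(1+\tfrac{\varepsilon^2}4)e_1|<2\big\},\qquad p_*(\theta):=\tfrac14(\varepsilon^2-\theta^2)_+,
$$
we prove the following.

* *Optimal decay rate* (Theorem 5.1(i)). There holds $\Lambda(m)=\lambda_0\{1-\frac m\pi-\frac{\varepsilon^5}{20\pi}+o(\varepsilon^5)\}$.
* *Optimal shape* (Theorem 5.1(ii)). Every sequence of bodies that realizes this expansion is, up to rigid motions, asymptotic to the lens $L_m$. The optimal distribution is asymptotic to $p_*$.
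* *Non-existence* (Theorem 6.1). For small $m$, no Lipschitz domain attains $\Lambda(m)$. For $m\le\frac32$, no convex domain does.

The lens appears because the heat flux of the Dirichlet eigenfunction of $B$ is larger slightly inside $B$ than on $\partial B$. It therefore pays to cut off a cap and to insulate the cut. Non-existence has a different cause. On an exact minimizer, the flux would have to take two distinct values on the bare and on the insulated part of the boundary, and a Lipschitz boundary cannot carry such a jump.

*The paper is arranged as follows:* Sec. 2 fixes the notation and collects the results we quote. In Sec. 3, we decompose the energy and identify a reduced one-dimensional problem. Sec. 4 contains the technical tools. The asymptotic result is proved in Sec. 5 and the non-existence result in Sec. 6.

## 2. Preliminaries

### 2.1 Assumptions on the thermally conducting body

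A *Lipschitz domain* is a bounded, connected, open set that near each boundary point is, in suitable Cartesian coordinates, the epigraph of a Lipschitz function. This class is invariant under $C^1$-diffeomorphisms of $\mathbb R^2$ (*cf*. [15]). We denote by $\mathcal A$ the family of Lipschitz domains of area $\pi$. No uniform bound on Lipschitz constants, perimeters, diameters, or numbers of holes is assumed.

### 2.2 Notation

We write $(\cdot,\cdot)_E$ and $\|\cdot\|_E$ for the inner product and norm of $L^2(E)$, and $\|\cdot\|_{1,E}$ for the norm of $L^1(E)$. On curves, we use arc length $\mathrm ds$. Polar coordinates are $r$ and $\theta\in\mathbb T:=\mathbb R/2\pi\mathbb Z\simeq(-\pi,\pi]$. For functions of $\theta$ alone, the subscript $\mathbb T$ is omitted. The outward unit normal $n$ has polar components $n_r,n_\theta$, and $\tau$ is the unit tangent. Constants $C$ do not depend on $m$.

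An *eigenfunction* of $\Omega\in\mathcal A$ is a minimizer $u\ge0$ in (1.1) with $\lambda_0\|u\|_\Omega^2=\pi$. It is positive and analytic in $\Omega$. Functions in $H^1(\Omega)$ are extended by zero, and in boundary integrals they stand for their inner traces. As in [8], we regard them as elements of $BV(\mathbb R^2)$, with $\mathrm Du=\chi_\Omega\nabla u\,\mathrm dx-un\,\mathrm ds$. We use the Sobolev inequality $\|z\|_{\mathbb R^2}\le C|\mathrm Dz|(\mathbb R^2)$, as well as compactness, chain rule, coarea formula, and slicing in $BV$ (*cf*. [2, Ch. 3]).

By scaling, for every Lipschitz domain $\Omega$ of arbitrary area and every $w\in H^1(\Omega)$,
$$
\tfrac{|\Omega|}\pi\|\nabla w\|_\Omega^2+\tfrac1m\|w\|_{1,\partial\Omega}^2\ge\Lambda(m)\|w\|_\Omega^2. \tag{2.1}
$$

### 2.3 Results from the literature

**Theorem 2.1** (*cf*. [6]). *Let $O\subseteq\mathbb R^2$ be open, of finite measure, and with first Dirichlet eigenvalue $\lambda_D(O)$. Then, there is a disk $B'$ with $|B'|=|O|$ and $(|O\triangle B'|/|O|)^2\le C\{|O|\lambda_D(O)-\pi\lambda_0\}$.*

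**Theorem 2.2** (*cf*. [11, 17, 22]). *Let $\Omega$ be a Lipschitz domain and let $w\in H^1(\Omega)$ satisfy $\Delta w\in L^4(\Omega)$ and, in the weak sense, $\partial_nw\in L^2(\partial\Omega)$. Then, $w|_{\partial\Omega}\in H^1(\partial\Omega)$, the non-tangential maximal function of $\nabla w$ lies in $L^2(\partial\Omega)$, and $\nabla w$ has the non-tangential limit $(\partial_sw)\tau+(\partial_nw)n$ a.e. If this limit is bounded, then $\nabla w$ is bounded in $\Omega$.*

This result is usually stated for harmonic functions and connected boundaries. The version above follows by subtracting a Newtonian potential, which is $C^1$, and restricting to coordinate rectangles.

**Theorem 2.3** (*cf*. [18, Sec. 1]). *Let $\Psi$ map the upper half-plane conformally onto the epigraph of a Lipschitz function, with $\Psi(\infty)=\infty$. Then, $\Psi$ extends to a homeomorphism of the closures and is locally absolutely continuous on $\mathbb R$. Boundary null sets correspond to each other, and non-tangential approach is preserved a.e. Moreover, $|\arg\Psi'|<\frac\pi2$, and $|\Psi'|$ is an $A_2$-weight on $\mathbb R$. In particular, $|\Psi'|^{\pm1}\in L^1_{\rm loc}(\mathbb R)$.*

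## 3. Model reduction for a small amount of insulating material

Let $j=\sqrt{\lambda_0}$ be the first zero of the Bessel function $J_0$. We define the *depth* $y\in C^2(\mathbb R^2)$ by
$$
y:=\frac{J_0(jr)}{jJ_1(j)}\quad\text{for }r\le1,\qquad y:=-\ln r\quad\text{for }r\ge1,
$$
and set $U:=y_+$, $\sigma:=|\nabla y|$, and $\widehat y:=\min\{|y|,1\}$. Thus, $U$ is the first Dirichlet eigenfunction of $B$, the weight $\widehat y$ is comparable to $\min\{\operatorname{dist}(\cdot,\partial B),1\}$, and
$$
\nabla y=-\sigma e_r,\qquad-\Delta y=\lambda_0U,\qquad\|\sigma\|_B^2=\lambda_0\|U\|_B^2=\pi,\qquad\lambda_0\|U\|_{1,B}=2\pi. \tag{3.1}
$$
We use $(y,\theta)$ as coordinates. For $y\le0$, we have $r\sigma=1$. Near $y=0$,
$$
\sigma=1+y+O(y^2),\qquad\partial_y\sigma=1+O(|y|),\qquad\partial_y(r\sigma)=O(|y|). \tag{3.2}
$$
Moreover,
$$
\mathrm dx=\tfrac r\sigma\,\mathrm dy\,\mathrm d\theta,\qquad|\nabla w|^2\,\mathrm dx=\big\{r\sigma|\partial_yw|^2+\tfrac1{r\sigma}|\partial_\theta w|^2\big\}\,\mathrm dy\,\mathrm d\theta.
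$$
On $\partial\Omega$, we have $|n_r|\,\mathrm ds=r|\mathrm d\theta|$ and $\sigma|n_\theta|\,\mathrm ds=|\mathrm dy|$.

Let $\sigma_1:=\min\{\sigma,1\}$ and $\omega:=2(1-\sigma_1n_r)$. Writing $\omega=2(1-\sigma_1)+2\sigma_1(1-n_r)$, we see that
$$
\omega\ge n_\theta^2+(1-\sigma_1),\qquad\omega\ge1-n_r. \tag{3.3}
$$
For a Lipschitz domain $\Omega$ and $0\le u\in H^1(\Omega)$, we set $v:=u-y$ in $\Omega$ and
$$
\begin{aligned}
G&:=\|\nabla v\|_\Omega^2,&Q&:=\|u-U\|_{\mathbb R^2}^2,&V&:=\int_{\mathbb R^2}(\chi_B-\chi_\Omega)(\sigma^2-1)\,\mathrm dx,\\
M&:=\|u\|_{1,\partial\Omega},&S&:=\int_{\partial\Omega}u\,\omega\,\mathrm ds,&N&:=2\int_{\partial\Omega}u\,(\sigma-1)_+n_r\,\mathrm ds,
\end{aligned}
$$
as well as $D:=(M-m)^2/m$.

**Lemma 3.1.** *There holds*
$$
\mathcal F:=\|\nabla u\|_\Omega^2-\lambda_0\|u\|_\Omega^2+|\Omega|-\pi+2M=G-\lambda_0Q+V+S-N. \tag{3.4}
$$
*If $u$ is an eigenfunction of $\Omega\in\mathcal A$, then*
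$$
\mathcal E_m(\Omega):=\tfrac\pi{\lambda_0}\lambda_m(\Omega)-\pi+m=\mathcal F+D. \tag{3.5}
$$

*Proof.* Completing the square and integrating by parts, we get
$$
\|\nabla u\|_\Omega^2=G+2\lambda_0(u,U)_\Omega-2\int_{\partial\Omega}u\sigma n_r\,\mathrm ds-\|\sigma\|_\Omega^2.
$$
By (3.1), $2\lambda_0(u,U)_\Omega-\lambda_0\|u\|_\Omega^2=\pi-\lambda_0Q$ and $|\Omega|-\|\sigma\|_\Omega^2=V$. Since $S-N=2\int_{\partial\Omega}u(1-\sigma n_r)\,\mathrm ds$, this gives (3.4). Then, (3.5) follows from $M^2/m=2M-m+D$. ∎

For orientation, take $\Omega=\{y>p(\theta)\}$ and $u=U$, where $p\ge0$ is small and flat. Formally, $M\approx\|p\|_1$, $V\approx\|p\|^2$, $N\approx2\|p\|^2$, and $S\approx\int p|p'|^2\,\mathrm d\theta$. This suggests minimizing
$$
\int\{p|p'|^2-p^2\}\,\mathrm d\theta\qquad\text{subject to}\qquad\|p\|_1=m,
$$
a problem of the type solved by Sz.-Nagy (*cf*. [21]). The relevant profile is $p_*$, for which
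$$
\|p_*\|_1=m,\qquad\|p_*\|^2=\tfrac{\varepsilon^5}{15},\qquad\int p_*|p_*'|^2\,\mathrm d\theta=\tfrac{\varepsilon^5}{60}. \tag{3.6}
$$

All other deviations from the disk will be controlled by the second variation of the Dirichlet eigenvalue.

**Lemma 3.2.** *Let $\psi\in H^1(B)\setminus\{0\}$ be $L^2(B)$-orthogonal to $U,\partial_1U,\partial_2U$ and satisfy $\int_{\partial B}\psi\,\mathrm ds=0$. Then,*
$$
\mathcal Q(\psi):=\|\nabla\psi\|_B^2+\|\psi\|_{\partial B}^2-\lambda_0\|\psi\|_B^2>0.
$$

*Proof.* We expand in angular modes. The radial part of $\psi$ lies in $H_0^1(B)$ and is orthogonal to $U$, so $\mathcal Q$ is positive definite on it. The function $\sigma$ is positive on $(0,1]$, solves the radial equation of mode one with eigenvalue $\lambda_0$, and satisfies $\partial_r\sigma+\sigma=0$ at $r=1$. Hence, it is the ground state of this mode. So $\mathcal Q\ge0$ on mode one, with kernel spanned by $\partial_1U,\partial_2U$. On higher modes, the angular term is strictly larger. ∎

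## 4. Auxiliary technical tools

In Subsections 4.1–4.4, we consider a sequence $m\to0^+$ and domains $\Omega=\Omega_m\in\mathcal A$ with eigenfunctions $u$ such that
$$
\mathcal E_m(\Omega)=\mathcal F+D\le0. \tag{4.1}
$$
We translate each domain so that $Q$ is minimal among all translations, and we pass to subsequences without relabeling. Errors are measured by
$$
\delta:=\{G+Q+W+S+D+\varepsilon^5\}^{1/2},\qquad\text{where}\quad W:=\int_{\Omega\triangle B}\widehat y\,\mathrm dx. \tag{4.2}
$$
Note that $|V|\le CW$.

### 4.1 Compactness

**Lemma 4.1.** *There holds $\delta\to0$ and, for small $m$,*
$$
|M-m|\le\delta^{8/5},\qquad M\le2\delta^{6/5},\qquad|\Omega\triangle B|\le C\delta. \tag{4.3}
$$

*Proof.* By (4.1), $\|\nabla u\|_\Omega^2\le\pi$ and $M^2\le\pi m$. Thus, $u$ is bounded in $BV(\mathbb R^2)$, and the Sobolev inequality gives $\|(u-K)_+\|_{\mathbb R^2}\le C(K^{-1}+\sqrt m)$ for all $K>0$.

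Let $\overline u$ be a mollification of $u$ at scale $m^{1/4}$. Then,
$$
\|\overline u-u\|_{1,\mathbb R^2}\le Cm^{1/4},\qquad\|\nabla\overline u\|_{\mathbb R^2}\le\sqrt\pi+CMm^{-1/4}=\sqrt\pi+o(1).
$$
Splitting $u=\min\{u,K\}+(u-K)_+$, we also get $\|\overline u-u\|_{\mathbb R^2}\to0$.

The function $\widetilde u:=(\overline u-m^{1/8})_+$ satisfies $\|\widetilde u-u\|_{\mathbb R^2}\to0$, so its Dirichlet quotient is at most $\lambda_0+o(1)$. The open set $O:=\{\widetilde u>0\}$ has measure at most $\pi+Cm^{1/8}$. By Theorem 2.1, $|O\triangle B|\to0$ after suitable translations. Being bounded in $H^1(\mathbb R^2)$, the translates of $\widetilde u$ then converge in $L^2(\mathbb R^2)$, and the limit can only be $U$.

Hence, $Q\to0$. Since $Q\ge\|U\|_{B\setminus\Omega}^2$ and $|\Omega|=|B|$, we get $W\to0$. Also $S+|N|\le CM\to0$, so (3.4) and (4.1) yield $G+D\to0$.

Finally, (4.3) follows from $m\le\delta^{6/5}$, $|M-m|\le\sqrt m\,\delta$, and $|\Omega\triangle B|\le|\{|y|<\delta\}|+W/\delta$. ∎

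**Lemma 4.2.** *For a subsequence, $(u-U)/\delta\to\psi$ strongly in $L^2(\mathbb R^2)$. The limit vanishes outside $B$, is orthogonal to $U,\partial_1U,\partial_2U$, and satisfies $\psi|_B\in H^1(B)$ with $\|\nabla\psi\|_B^2\le\liminf G/\delta^2$.*

*Proof.* We have
$$
\mathrm D(u-U)=\chi_\Omega\nabla v\,\mathrm dx+(\chi_\Omega-\chi_B)\nabla y\,\mathrm dx-un\,\mathrm ds.
$$
By (4.3), $(u-U)/\delta$ is bounded in $BV(\mathbb R^2)$. A subsequence converges in $L^1_{\rm loc}$ to some $\psi$, which vanishes outside $B$. On compact subsets of $B$, the last two terms have mass $O(W)+M=o(\delta)$. This gives the claim on $\nabla\psi$.

For the strong convergence, fix $K>1$ and let
$$
z_1:=(u-(y+K\delta)_+)_+,\qquad z_2:=(y-K\delta-u)_+.
$$
Both functions vanish outside $\{|u-U|>K\delta\}\cup(\Omega\setminus B)$, a set of measure at most $K^{-2}+o(1)$. Their jumps are bounded by $u$. Their approximate gradients are bounded by $\chi_\Omega|\nabla v|$, plus a constant on the set $(\Omega\triangle B)\cap\{|y|>K\delta\}$, which has measure at most $\delta/K$. By the Sobolev inequality,
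$$
\limsup\|z_i\|_{\mathbb R^2}/\delta\le C/K.
$$
Since $|u-U-z_1+z_2|\le K\delta\chi_{\{y>-K\delta\}}$, Vitali's theorem gives strong convergence in $L^2(\mathbb R^2)$.

The normalization gives $2(u-U,U)_B=-Q$, and the choice of the translation gives $(u-U,\partial_iU)_B=0$. This proves the orthogonality. ∎

### 4.2 Boundary parts deep inside the disk

Holes and cracks inside $B$ could make $N$ large. The next lemma rules this out. We set $\eta:=\delta^{9/10}$.

**Lemma 4.3.** *There are levels $T\to0^+$ with $T\ge\delta^{1/10}$ such that, with $v_T:=u(T,\cdot)-T$,*
$$
\|v_T\|_\infty\le\eta,\qquad v_T/\delta\to\psi|_{\partial B}\ \text{ in }L^2(\mathbb T), \tag{4.4}
$$
$$
|\{y>T\}\setminus\Omega|=o(\delta^2), \tag{4.5}
$$
$$
\int_{\partial\Omega\cap\{y\ge T\}}u\,\mathrm ds\le\int_{\partial\Omega\cap\{y\ge T/3\}}u\,\omega\,\mathrm ds+o(\delta^2), \tag{4.6}
$$
$$
N\le(2+CT)\int_{\partial\Omega\cap\{0<y<T\}}uy|n_r|\,\mathrm ds+o(\delta^2). \tag{4.7}
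$$

*Proof.* Fix a small $t>0$ and $\kappa\in(0,t/4)$. By Lemma 4.2, the set $E_\kappa:=\{|u-U|>\kappa\}$ satisfies
$$
\kappa^2|E_\kappa|\le\|u-U\|_{E_\kappa}^2=o(\delta^2).
$$
It contains $\{y>t\}\setminus\Omega$.

Let $z:=\Theta(u-U)$, where $\Theta(a):=\operatorname{sign}(a)(|a|-\kappa)_+$. The function $z$ and its approximate gradient vanish outside $E_\kappa$, so both have $L^1$-norm $o(\delta^2)$. The jump part of $\mathrm Dz$ is $-fn\,\mathrm ds$, where $f:=\Theta(u-U)-\Theta(-U)$. On $\{y\ge t\}$, we have $0\le u-f\le2\kappa$, and $f=u$ if $u\le t/2$. Hence, for every fixed Lipschitz field $X$ supported in $\{y\ge t\}$,
$$
\Big|\int_{\partial\Omega}u\,X\cdot n\,\mathrm ds\Big|\le\frac{4\kappa}t\int_{\partial\Omega}u|X|\,\mathrm ds+o(\delta^2). \tag{4.8}
$$

Let $\zeta=\zeta(y)$ be Lipschitz with $\chi_{\{y\ge2t\}}\le\zeta\le\chi_{\{y\ge t\}}$. For $X=\zeta\sigma_1e_r$, we have $X\cdot n=\zeta(1-\omega/2)$. So (4.8) with $\kappa=t/8$ gives
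$$
\int_{\partial\Omega}u\zeta\,\mathrm ds\le\int_{\partial\Omega}u\zeta\omega\,\mathrm ds+o(\delta^2)\le C\delta^2.
$$
Taking next $X=\zeta(\sigma-1)_+e_r$ and letting $\kappa\to0^+$, we get $\int_{\partial\Omega}u\zeta(\sigma-1)_+n_r\,\mathrm ds=o(\delta^2)$. Therefore, (4.5)–(4.7) hold for any $T\in(2t,3t)$.

By Chebyshev's inequality, we can choose $T\in(2t,3t)$ such that $v_T$ has variation at most $C(\sqrt G+M)/t$ and $\|v_T/\delta-\psi(T,\cdot)\|\to0$. Then,
$$
\|v_T\|_\infty\le C\delta/t,\qquad\|v_T/\delta-\psi|_{\partial B}\|\le C\sqrt t+o(1).
$$
It remains to let $t\to0^+$ sufficiently slowly. ∎

### 4.3 Slicing along rays

By (4.4), $u(T,\theta)>0$, and so $(T,\theta)\in\Omega$, for a.e. $\theta$. Almost every ray meets $\partial\Omega\cap\{y<T\}$ in finitely many points, transversally. On such a ray, we define:

* $\phi(\theta)$ as the largest $y<T$ with $(y,\theta)\in\partial\Omega$, and $h(\theta)$ as the trace of $u$ at this point;
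* $\widetilde h(\theta)$ as the sum of the traces of $u$ at the boundary points with $y<\phi(\theta)$;
* $\ell(\theta):=|\{y<\phi(\theta)\mid(y,\theta)\in\Omega\}|$;
* $G_\theta:=\int_{-\infty}^T\chi_\Omega|\partial_yv|^2\,\mathrm dy$.

Then, $\int G_\theta\,\mathrm d\theta\le2G$, $\|h\|_1\le2M$, and
$$
|v(y,\theta)-v_T(\theta)|^2\le(T-y)G_\theta\qquad\text{for }\phi(\theta)\le y\le T. \tag{4.9}
$$
Finally, let
$$
I:=\{\phi>\eta\},\qquad p:=\phi\chi_I,\qquad\Omega_p:=\{y>p(\theta)\},\qquad V':=\int_{\Omega\triangle\Omega_p}|\sigma^2-1|\,\mathrm dx.
$$

**Lemma 4.4.** *There holds $|I|\to0$ and*
$$
\|\ell+\widetilde h\|_1\le C\delta^2,\qquad\|p\|\le C\delta,\qquad\|h\chi_I-p\|=o(\delta), \tag{4.10}
$$
$$
V=\|p\|^2+V'+o(\delta^2),\qquad\int_{\Omega\triangle\Omega_p}\widehat y\,\mathrm dx\le CV'+o(\delta^2), \tag{4.11}
$$
$$
V'\ge\delta^2\|\psi\|_{\partial B}^2-o(\delta^2),\qquad\int_{\partial B}\psi\,\mathrm ds=0, \tag{4.12}
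$$
$$
\int_{\partial\Omega\cap\{0<y<T\}}uy|n_r|\,\mathrm ds\le\|p\|^2+o(\delta^2),\qquad N\le2\|p\|^2+o(\delta^2). \tag{4.13}
$$

*Proof.* If $(y_1,y_2)$ is a component of $\{y<\phi(\theta)\mid(y,\theta)\in\Omega\}$, then
$$
u(y_2,\theta)-u(y_1,\theta)=\int_{y_1}^{y_2}(1+\partial_yv)\,\mathrm dy\ge\frac{y_2-y_1}2-\frac12\int_{y_1}^{y_2}|\partial_yv|^2\,\mathrm dy.
$$
At $(y_2,\theta)$, we have $n_r<0$ and, thus, $\omega\ge2$. Summing over the components and integrating in $\theta$ gives $\|\ell+\widetilde h\|_1\le C(S+G)$.

By (3.2), $\int_{B\setminus\Omega_p}(\sigma^2-1)\,\mathrm dx=(1+O(T))\|p\|^2$. The function $(\chi_{\Omega_p}-\chi_\Omega)(\sigma^2-1)$ can be negative only on $\{y>T\}\setminus\Omega$ and on $\Omega\cap\{0<y<p\}$. These sets contribute at most $o(\delta^2)+CT\|\ell\|_1=o(\delta^2)$. Since $|V|\le C\delta^2$, we obtain $\|p\|^2+V'\le C\delta^2$ and the first part of (4.11). The second part follows from (4.5), because $\widehat y\le C|\sigma^2-1|$ on $\{y<T\}$.

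In particular, $|I|\le C\delta^2/\eta^2\to0$. By (4.9) and the strong convergence in (4.4),
$$
\|h\chi_I-p\|\le\|v_T\|_I+C\sqrt T\,\delta=o(\delta).
$$
This completes (4.10). The integral in (4.13) is at most $\int hp\,\mathrm d\theta+2\eta M+T\|\widetilde h\|_1$, and $\eta M\le2\delta^{21/10}$. Together with (4.7), this proves (4.13).

Next, let $\overline\phi:=\max\{\phi,-T\}$. A ray with $\theta\notin I$ contributes at least $(1-CT)\overline\phi{}^2-CT\ell$ to $V'$. Hence,
$$
\|\overline\phi\|\le C\delta,\qquad V'\ge\|\overline\phi\|_{\mathbb T\setminus I}^2-o(\delta^2).
$$
On $\{\phi\ge-T\}$, (4.9) gives $|\overline\phi+v_T|\le h+(2TG_\theta)^{1/2}$, and the right-hand side has $L^1$-norm $o(\delta)$. The complementary set has measure at most $C\delta^2/T^2\to0$. Consequently, $\overline\phi/\delta\to-\psi|_{\partial B}$ in $L^1(\mathbb T)$, and Fatou's lemma yields the first part of (4.12).

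The sets $\Omega$ and $\{y>\overline\phi(\theta)\}$ differ by a set of measure at most $o(\delta^2)+C\|\ell\|_1+W/T=o(\delta)$. Therefore, $0=|\Omega|-|B|=-\int\overline\phi\,\mathrm d\theta+o(\delta)$, which yields the second part. ∎

### 4.4 Slicing along circles

On a circle that leaves $\Omega$, the temperature has to drop to zero and rise again. We now quantify the cost of this.

Let $\mathcal Y$ be the set of $y\in(0,T)$ for which $\{\theta\mid(y,\theta)\notin\Omega\}$ has positive measure, and let
$$
H:=|\mathcal Y|,\qquad k(y):=|\mathcal Y\cap(y,+\infty)|^{1/2},\qquad\alpha:=T^{1/4},\qquad\beta:=\eta+\alpha H,
$$
$$
b(y):=((1-\alpha)y-2\beta)_+,\qquad E:=\Omega\cap\{0<y<T\}\cap\{u<b(y)\}.
$$

**Lemma 4.5.** *There holds*
$$
p\le H-k(p)^2+\ell\ \text{ a.e. in }\mathbb T,\qquad\|p\|^2\le HM-\int_{\partial\Omega}uk^2\,\mathrm ds+o(\delta^2), \tag{4.14}
$$
$$
H|E|+\int_Ey\,\mathrm dx=o(\delta^2). \tag{4.15}
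$$
*Moreover, uniformly in Borel functions $f\colon\mathbb R\to[0,\sqrt H]$,*
$$
2\int_{\mathcal Y}bf\,\mathrm dy\le\int_{\partial\Omega\cap\{0<y<T\}}uf(y)\sigma|n_\theta|\,\mathrm ds+o(\delta^2), \tag{4.16}
$$
*and, in particular,*
$$
2\int_{\partial\Omega}uk|n_\theta|\,\mathrm ds\ge\tfrac{16}{15}H^{5/2}-o(\delta^2+H^{5/2}). \tag{4.17}
$$

*Proof.* By Fubini's theorem, on a.e. ray, almost all $y\in(0,T)$ with $(y,\theta)\notin\Omega$ belong to $\mathcal Y$. Hence, $p\le|\mathcal Y\cap(0,p)|+\ell$, which is the first part of (4.14). We multiply it by $p$ and use (4.10) and $0\le H-k(p)^2\le p\le T$ to obtain
$$
\|p\|^2\le\int_Irh\{H-k(p)^2\}\,\mathrm d\theta+o(\delta^2)\le\int_{\partial\Omega}u\{H-k^2\}\,\mathrm ds+o(\delta^2).
$$

If $(y,\theta)\in E$ and $y>\phi(\theta)$, then (4.4) and (4.9) give
$$
(TG_\theta)^{1/2}\ge\alpha y+\beta. \tag{4.18}
$$
On a given ray, the set of these $y$ therefore has length at most $TG_\theta/(\alpha\beta)$, and the integral of $y$ over it is at most $TG_\theta/\alpha^2$. The rest of $E$ has measure at most $C\|\ell\|_1$. Since $H\le\min\{T,\beta/\alpha\}$, the left-hand side of (4.15) is at most $C(T+T/\alpha^2)\delta^2=o(\delta^2)$.

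The set of $\theta\notin I$ with $TG_\theta<\eta^2$ has positive measure. By (4.18), $u\ge b$ on these rays for $0<y<T$. Hence, for a.e. $y\in\mathcal Y$, the periodic function $\min\{u(y,\cdot),b(y)\}$ takes both values $0$ and $b(y)$ on sets of positive measure. Its variation is thus at least $2b(y)$.

We multiply this inequality by $f(y)$ and integrate over $\mathcal Y$. The jumps contribute at most the boundary integral in (4.16). Since $\partial_\theta u=\partial_\theta v$, the absolutely continuous part contributes at most $C(H|E|G)^{1/2}=o(\delta^2)$. This proves (4.16).

For $f=k$, the substitution $t=|\mathcal Y\cap(0,y)|\le y$ gives
$$
\int_{\mathcal Y}bk\,\mathrm dy\ge\int_0^H\{(1-\alpha)t-2\beta\}\sqrt{H-t}\,\mathrm dt=\tfrac4{15}(1-\alpha)H^{5/2}-\tfrac43\beta H^{3/2}.
$$
By Young's inequality, $\eta H^{3/2}\le\delta^{1/10}(\delta^2+H^{5/2})$. As $\sigma\le1+CT$ for $0<y<T$, (4.17) follows. ∎

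### 4.5 Gaps in the boundary values of a gradient

The last tool is independent of the preceding ones. It is a variant of the classical fact that the conjugate function of a non-trivial characteristic function is unbounded (*cf*. [20]).

**Lemma 4.6.** *Let $\Omega$ be a Lipschitz domain, $0<g<c$, and $u\in H^1(\Omega)$ with $\Delta u\in L^4(\Omega)$ and $\partial_nu\in L^\infty(\partial\Omega)$. Assume that $-\partial_nu\ge g$ and $|\nabla u|\notin(g,c)$ a.e. on $\partial\Omega$. Then, on each connected component of $\partial\Omega$, either $|\nabla u|\le g$ a.e. or $|\nabla u|\ge c$ a.e.*

*Proof.* It suffices to prove the alternative near a given point $x_0\in\partial\Omega$. We write $u=w+P$, where $w$ is harmonic in $\Omega$ and $P\in C^1(\mathbb R^2)$ satisfies $\nabla P(x_0)=0$. Fix $0<\kappa<\frac12\min\{g,c-g\}$ and set $g':=g+\kappa$, $c':=c-\kappa$. Near $x_0$, we have $|\nabla P|\le\kappa$, so that $-\partial_nw\ge g/2$ and $|\nabla w|\notin(g',c')$ a.e. on $\partial\Omega$.

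Let $\Psi$ be the map of Theorem 2.3 for an epigraph that coincides with $\Omega$ near $x_0$, with $\Psi(0)=x_0$. In a half-disk with diameter $(-\varrho,\varrho)$, the function $f:=w\circ\Psi$ is harmonic and has finite Dirichlet integral. On the diameter, in the weak sense,
$$
\partial_2f=\mu:=-(\partial_nw\circ\Psi)|\Psi'|\ge\tfrac g2|\Psi'|.
$$
Subtracting the single layer potential of $\mu$ and reflecting evenly, we find that, near $z=0$,
$$
\frac{\partial_2f(z)}{\operatorname{Im}z}=\frac1\pi\int_{-\varrho}^\varrho\frac{\mu(t)}{|t-z|^2}\,\mathrm dt+O(1).
$$
By the Cauchy–Schwarz inequality and $|\Psi'|^{-1}\in L^1_{\rm loc}(\mathbb R)$, we have $\int_{-\varrho}^\varrho|\Psi'|t^{-2}\,\mathrm dt=+\infty$. So Fatou's lemma gives $\partial_2f>0$ in a smaller half-disk. There, the function
$$
\mathcal K:=\log(\partial_2f+i\partial_1f)-\log\Psi'-\tfrac12\ln(g'c')
$$
is holomorphic, with $|\operatorname{Im}\mathcal K|<\pi$ and $\operatorname{Re}\mathcal K=\ln(|\nabla w\circ\Psi|/\sqrt{g'c'})$. Almost all non-tangential limits of $\operatorname{Re}\mathcal K$ on the diameter lie outside $(-\gamma,\gamma)$, where $\gamma:=\frac12\ln(c'/g')$.

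The function
$$
\Xi(z):=\cos\big(\tfrac\pi{2\gamma}\operatorname{Re}z\big)\cosh\big(\tfrac\pi{2\gamma}\operatorname{Im}z\big)\chi_{\{|\operatorname{Re}z|<\gamma\}}
$$
is subharmonic in $\mathbb C$. Hence, $\Xi\circ\mathcal K$ is bounded and subharmonic, with vanishing non-tangential limits a.e. on the diameter. It is thus bounded by a multiple of the harmonic measure of the semicircle. In particular, $\Xi\circ\mathcal K<1$ in a still smaller half-disk.

Since $\Xi\ge1$ on the imaginary axis, $\operatorname{Re}\mathcal K$ has no zero in this half-disk, so it has a fixed sign there. This is the claimed alternative. ∎

## 5. Asymptotic result

We can now state and prove the first main result.

**Theorem 5.1.** *The following statements apply as $m\to0^+$.*

*(i) There holds*
$$
\Lambda(m)=\lambda_0\Big\{1-\frac m\pi-\frac{(3m)^{5/3}}{20\pi}+o(m^{5/3})\Big\}.
$$

*(ii) Let $\Omega_m\in\mathcal A$ be a sequence with $\lambda_m(\Omega_m)=\Lambda(m)+o(m^{5/3})$, and let $\mathtt d_m$ be the optimal distribution associated with an eigenfunction of $\Omega_m$. Then, after suitable rigid motions,*
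$$
\int_{\Omega_m\triangle L_m}\min\{\operatorname{dist}(x,\partial B),1\}\,\mathrm dx=o(\varepsilon^5), \tag{5.1}
$$
*and the image of the measure $\mathtt d_m\,\mathrm ds$ under $x\mapsto\theta$ differs from $p_*\,\mathrm d\theta$ by $o(m)$ in total variation.*

With $B$ in place of $\Omega_m$, the integral in (5.1) equals $\varepsilon^5/30+o(\varepsilon^5)$. Thus, (5.1) determines the removed cap at its own scale.

Part (i) follows from the next two lemmas.

**Lemma 5.2** ($\liminf$-estimate). *For every sequence $\Omega_m\in\mathcal A$ with $m\to0^+$, there holds $\liminf\varepsilon^{-5}\mathcal E_m(\Omega_m)\ge-\frac1{20}$.*

*Proof.* We pass to a subsequence that realizes the lower limit and may assume (4.1). By Lemmas 3.2 and 4.2 and by (4.12),
$$
R:=G+V'-\lambda_0Q\ge\delta^2\mathcal Q(\psi)-o(\delta^2),\qquad\mathcal Q(\psi)\ge0, \tag{5.2}
$$
and $\mathcal Q(\psi)=0$ only if $\psi=0$.

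In the manner of Modica and Mortola (*cf*. [19]), we complete a square. Let
$$
S':=\int_{\partial\Omega}u\big\{(\omega-n_\theta^2)+(|n_\theta|-k)^2\big\}\,\mathrm ds\ge0.
$$
By (4.3) and Young's inequality, $H|M-m|\le\delta^{2/5}(\delta^2+H^{5/2})$. Using first (3.4), (4.11), (4.13), then (4.14), and then (4.17), we find that
$$
\begin{aligned}
0\ge\mathcal E_m(\Omega)&\ge D+R+S-\|p\|^2-o(\delta^2)\\
&\ge D+R+S'+2\int_{\partial\Omega}uk|n_\theta|\,\mathrm ds-HM-o(\delta^2)\\
&\ge D+R+S'+\tfrac{16}{15}H^{5/2}-Hm-o(\delta^2+H^{5/2}).
\end{aligned}\tag{5.3}
$$

We claim that $\delta^2\le C\varepsilon^5$. Otherwise, $\varepsilon^5=o(\delta^2)$ along a subsequence. Since $Hm\le\frac12H^{5/2}+C\varepsilon^5$, (5.2) and (5.3) then give $\psi=0$. Hence, $Q=o(\delta^2)$ and, in turn,
$$
D+G+V'+H^{5/2}=o(\delta^2).
$$
By (4.3) and (4.14), $\|p\|^2\le2H\delta^{6/5}+o(\delta^2)=o(\delta^2)$. Now (4.11) gives $W=o(\delta^2)$, and the first line of (5.3) gives $S=o(\delta^2)$. This contradicts (4.2).

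Thus, $\delta^2\le C\varepsilon^5$, and (5.3) implies that $a:=H/\varepsilon^2$ is bounded. Finally,
$$
\tfrac{16}{15}H^{5/2}-Hm=\varepsilon^5\big\{\tfrac{16}{15}a^{5/2}-\tfrac a3\big\}\ge-\tfrac{\varepsilon^5}{20},
$$
with equality only for $a=\frac14$. ∎

**Lemma 5.3** ($\limsup$-estimate). *There holds $\frac\pi{\lambda_0}\Lambda(m)-\pi+m\le-\frac{\varepsilon^5}{20}+O(m^2)$.*

*Proof.* Take $\Omega=L_m$ and $u=U|_{L_m}$. On the short arc of $\partial L_m$, we have
$$
y=\tfrac14(\varepsilon^2-\theta^2)+O(\varepsilon^4),\qquad\mathrm dy/\mathrm d\theta=-\tfrac\theta2+O(\varepsilon^3).
$$
Hence, $G=0$, $Q=O(\varepsilon^7)$, and $M=m+O(\varepsilon^5)$. By (3.2) and (3.6), the quantities $V,S,N$ equal $\frac{\varepsilon^5}{15},\frac{\varepsilon^5}{60},\frac{2\varepsilon^5}{15}$, up to $O(\varepsilon^7)$. So $\mathcal F+D=-\frac{\varepsilon^5}{20}+O(\varepsilon^7)$.

Both $|L_m|$ and $\|\nabla U\|_{L_m}^2$ equal $\pi+O(m)$. Therefore, (2.1) yields
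$$
(\Lambda(m)-\lambda_0)\|U\|_{L_m}^2\le-m+\mathcal F+D+O(m^2).
$$
As $\|U\|_{L_m}^2=\pi/\lambda_0-Q$, the claim follows. ∎

It remains to analyze the case of equality. Since the next lemma applies to every subsequence, it proves Theorem 5.1(ii).

**Lemma 5.4** (case of equality). *If $\varepsilon^{-5}\mathcal E_m(\Omega_m)\to-\frac1{20}$, then the conclusions of Theorem 5.1(ii) hold along a subsequence. In addition,*
$$
G+Q+D+V'+S'=o(\varepsilon^5),\qquad\varepsilon^{-5}(V,S,N)\to\big(\tfrac1{15},\tfrac1{60},\tfrac2{15}\big), \tag{5.4}
$$
$$
\int_{\Omega\triangle B}\widehat y^{\,2}\,\mathrm dx+\int_{\partial\Omega}u\,\widehat y\,(\widehat y+\omega)\,\mathrm ds=o(\varepsilon^5). \tag{5.5}
$$

*Proof. Step 1: energies.* All lower bounds for $\mathcal E_m(\Omega)$ in (5.3) are now equalities up to $o(\varepsilon^5)$. This gives $H/\varepsilon^2\to\frac14$, $\psi=0$, the first part of (5.4), and
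$$
\int_{\partial\Omega}uk|n_\theta|\,\mathrm ds=\tfrac{\varepsilon^5}{60}+o(\varepsilon^5).
$$
Since $S'=o(\varepsilon^5)$, the quantities $S$ and $\int_{\partial\Omega}uk^2\,\mathrm ds$ have the same asymptotics. Equality in the second part of (4.14) gives $\varepsilon^{-5}\|p\|^2\to\frac1{12}-\frac1{60}=\frac1{15}$. Then, (4.11) and equality in the bound (4.13) for $N$ complete (5.4). Note also that $M=m+o(m)$ and $\beta=o(\varepsilon^2)$.

*Step 2: a differential inequality.* Let $A(\theta):=\int_0^T(b(y)-u(y,\theta))_+\,\mathrm dy$. By (4.10) and (4.15), $A$ differs from $\int_0^pb\,\mathrm dy$ by $o(\varepsilon^5)$ in $L^1(\mathbb T)$. Distinguishing the cases $p\le2h$ and $p>2h$, we get
$$
0\le\tfrac12p^2-\int_0^pb\,\mathrm dy\le\alpha p^2+p\min\{p,2\beta\}\le\alpha p^2+4\beta h+4(p-h\chi_I)^2.
$$
Hence,
$$
\|A-\tfrac12p^2\|_1=o(\varepsilon^5). \tag{5.6}
$$

Consider the measure $\nu:=u\sigma|n_\theta|\,\mathrm ds$ on $\partial\Omega\cap\{\eta<y<T\}$. We modify it three times:

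* we replace $|n_\theta|$ by $k$, which changes it by at most $C(MS')^{1/2}=o(\varepsilon^4)$ in total variation;
* we replace $\mathrm ds$ by $|n_r|\,\mathrm ds$, which by (3.3) changes it by at most $C\sqrt H\,S=O(\varepsilon^6)$;
* we discard the points with $y<\phi(\theta)$, which changes it by at most $C\sqrt H\,\|\widetilde h\|_1=O(\varepsilon^6)$.

So, up to $o(\varepsilon^4)$ in total variation, $\nu$ is the measure $h\,k(p)\,\mathrm d\theta$ on the graph of $p$ over $I$.

The measure $|\mathrm DA|$ is bounded by the angular projection of $\nu+\chi_E|\partial_\theta v|\,\mathrm dy\,\mathrm d\theta$. By (4.15), the second summand has mass $o(\varepsilon^4)$. Using (4.10) and $k(p)^2\le(H-p)_+ +\ell$, we obtain, uniformly in intervals $K$ of length $O(\varepsilon)$,
$$
|\mathrm DA|(K)\le\int_Kp\,(H-p)_+^{1/2}\,\mathrm d\theta+o(\varepsilon^4). \tag{5.7}
$$

*Step 3: the depth $H$ is attained.* Fix $\kappa\in(0,1)$ and apply (4.16) with $f=k\chi_{\{k^2<\kappa H\}}$. This function vanishes for $y\le(1-\kappa)H$. The left-hand side of (4.16) is at least a positive multiple of $\varepsilon^5$. By Step 2, the right-hand side is at most $H\|h\|_{1,I_\kappa}+o(\varepsilon^5)$, where $I_\kappa:=\{p>(1-\kappa)H\}$.

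Since $\|h\|_I\le C\varepsilon^{5/2}$, the Cauchy–Schwarz inequality gives $\liminf|I_\kappa|/\varepsilon>0$. As $\kappa$ is arbitrary, (5.6) shows that $\operatorname{ess\,sup}A\ge(\frac1{32}-o(1))\varepsilon^4$. After rotations, the right-continuous representative of $A$ therefore satisfies
$$
A(0)\ge\big(\tfrac1{32}-o(1)\big)\varepsilon^4.
$$

*Step 4: the profile.* By (5.6) and (5.7), the functions $t\mapsto\varepsilon^{-4}A(\varepsilon t)$ are, on bounded intervals, bounded in $L^1$ and equi-Lipschitz up to errors $o(1)$. A subsequence converges locally uniformly to a Lipschitz function $\frac12P^2$, where $P\ge0$, and $\varepsilon^{-2}p(\varepsilon\,\cdot)\to P$ in $L^2_{\rm loc}(\mathbb R)$.

We have $P(0)\ge\frac14$ and, by (5.7), $|P'|\le(\frac14-P)_+^{1/2}$ on $\{P>0\}$. Hence, $(\frac14-P)_+^{1/2}$ is $\frac12$-Lipschitz and vanishes at $0$. This implies
$$
P(t)\ge\tfrac14(1-t^2)_+.
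$$
The right-hand side has squared $L^2$-norm $\frac1{15}=\lim\varepsilon^{-5}\|p\|^2\ge\|P\|_{\mathbb R}^2$. So equality holds, and $\|p-p_*\|^2=o(\varepsilon^5)$. Together with (4.11) and (5.4), this proves (5.1).

*Step 5: the insulating material.* Let $\Gamma_*$ be the graph of $p$ over
$$
I_*:=\{\theta\in I\mid|\theta|<\varepsilon,\ p(\theta)\le\varepsilon^2\}.
$$
Outside $I_*$, we have $p_*\le|p-p_*|$. Hence, Step 4, (4.10), and the Cauchy–Schwarz inequality give $\|rh\chi_{I_*}-p_*\|_1=o(m)$.

The angular projection of $u\,\mathrm ds|_{\Gamma_*}$ dominates $rh\chi_{I_*}\,\mathrm d\theta$, while $u\,\mathrm ds$ has total mass $m+o(m)$. This proves the claim on $\mathtt d_m=mu/M$ and shows that $\|u\|_{1,\partial\Omega\setminus\Gamma_*}=o(m)$. Consequently,
$$
\int_{\partial\Omega\setminus\Gamma_*}u\,\omega\,\mathrm ds\le2S'+2H\|u\|_{1,\partial\Omega\setminus\Gamma_*}=o(\varepsilon^5). \tag{5.8}
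$$

*Step 6: proof of (5.5).* The first integral is $o(\varepsilon^5)$ by (5.1). The integral of $u\widehat y\omega$ is $o(\varepsilon^5)$ by (5.8), since $\widehat y\le\varepsilon^2$ on $\Gamma_*$. For the integral of $u\widehat y^{\,2}$, we split $\partial\Omega$ into three parts:

* on $\{y\le0\}$, we use $\widehat y\le C(1-\sigma_1)\le C\omega$ and (5.8);
* on $\{y\ge T\}$, we use (4.6) and (5.8);
* on $\{0<y<T\}$, we use $y^2\le Ty(|n_r|+\omega)$ and (4.13). ∎

## 6. Non-existence result

The second main result says that regular bodies do not attain the infimum (1.3).

**Theorem 6.1.** *The following statements apply.*

*(i) There exists $m_1>0$ such that, for $0<m<m_1$, every Lipschitz domain $\Omega$ of area $\pi$ satisfies $\lambda_m(\Omega)>\Lambda(m)$.*

*(ii) For $0<m\le\frac32$, every convex domain $\Omega$ of area $\pi$ satisfies $\lambda_m(\Omega)>\Lambda(m)$.*

Throughout the proof, $\Omega\in\mathcal A$ is a supposed minimizer with eigenfunction $u$, and
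$$
\lambda:=\Lambda(m),\qquad c:=M/m,\qquad g:=\|\nabla u\|_\Omega/\sqrt\pi,\qquad q:=-\partial_nu,\qquad Z:=\partial\Omega\cap\{u=0\}.
$$
Let $\Phi_t$ be the flow of a field $X\in C_c^1(\mathbb R^2;\mathbb R^2)$. Let $a_t>0$ be a smooth function of $(t,y)$ with $a_0=1$. We define $\Omega_t:=\Phi_t(\Omega)$ and $u_t\circ\Phi_t:=a_tu$. Since (2.1) holds for $(\Omega_t,u_t)$, with equality at $t=0$, we have
$$
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Big\{\|\nabla u_t\|_{\Omega_t}^2-\lambda\|u_t\|_{\Omega_t}^2+g^2|\Omega_t|+2c\|u_t\|_{1,\partial\Omega_t}\Big\}=0. \tag{6.1}
$$
For $a_t\equiv1$, this reads
$$
\int_\Omega\big\{(|\nabla u|^2-\lambda u^2+g^2)\operatorname{div}X-2\nabla u\cdot\mathrm DX\nabla u\big\}\,\mathrm dx+2c\int_{\partial\Omega}u\,\tau\cdot\partial_sX\,\mathrm ds=0. \tag{6.2}
$$
The next lemma extends the stationarity condition of [8] to Lipschitz boundaries.

**Lemma 6.2** (optimality conditions). *There holds (1.2), $c,g>0$, and $u\tau\in W^{1,1}(\partial\Omega;\mathbb R^2)$ with*
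$$
2c\,\partial_s(u\tau)=\big\{|\partial_su|^2-q^2-\lambda u^2+g^2\big\}n+2q(\partial_su)\tau. \tag{6.3}
$$
*Moreover, $q=|\nabla u|=g$ a.e. on $Z$. If $c>g$, then on each component of $\partial\Omega$ either $u=0$ a.e. or $u>0$ a.e.*

*Proof.* The function $u$ minimizes the convex functional $\frac12\|\nabla w\|_\Omega^2+\frac1{2m}\|w\|_{1,\partial\Omega}^2-\lambda(u,w)_\Omega$. Hence, there is a function $q$ with $|q|\le c$, and $q=c$ a.e. outside $Z$, such that
$$
(\nabla u,\nabla w)_\Omega+(q,w)_{\partial\Omega}=\lambda(u,w)_\Omega\qquad\text{for all }w\in H^1(\Omega).
$$
Testing with $\varphi\,(1-u/t)_+$, where $\varphi\ge0$ is smooth, and letting $t\to0^+$ gives $q\ge0$ on $Z$. Testing with $1$ gives $c>0$. Since $u$ is not constant, $g>0$.

The bulk integrand in (6.2) is the divergence of $(|\nabla u|^2-\lambda u^2+g^2)X-2(X\cdot\nabla u)\nabla u$. By Theorem 2.2, we may apply the divergence theorem. This gives (6.3), tested with $C^1$-fields. By mollification, we may test with all Lipschitz fields on $\partial\Omega$. So (6.3) holds in the sense of distributions, with right-hand side in $L^1(\partial\Omega)$.

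Both $\partial_s(u\tau)$ and $\partial_su$ vanish a.e. on $Z$, so that $q=|\nabla u|=g$ a.e. on $Z$. Outside $Z$, we have $|\nabla u|\ge q=c$. The last claim now follows from Lemma 4.6. ∎

For small $m$, the lens forces $c>g$.

**Lemma 6.3** (the two fluxes). *If $\Omega_m$ are minimizers for a sequence $m\to0^+$, then, along the subsequence of Lemma 5.4,*
$$
g=1+O(\varepsilon^3),\qquad c=1+\tfrac18\varepsilon^2+o(\varepsilon^2).
$$

*Proof.* The first claim follows from $\pi g^2=\pi\lambda/\lambda_0-M^2/m$.

For the second claim, we stretch the depth. Let $\zeta=\zeta(y)$ be a fixed smooth cut-off function with small support and $\zeta=1$ near $0$. We set
$$
X:=-\frac{\zeta y}\sigma\,e_r,\qquad a_t:=\frac{y\circ\Phi_t}y.
$$
The flow preserves $\theta$ and $B$, and it solves $\dot y=\zeta y$. So $a_t$ is a smooth positive function of $(t,y)$, and
$$
(u_t-y)\circ\Phi_t=a_tv,\qquad(u_t-U)\circ\Phi_t=a_t(u-U).
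$$
We denote derivatives at $t=0$ by a dot. By (5.4) and (5.5),
$$
|\dot G|+|\dot Q|\le C\Big\{G+Q+\int_{\Omega\triangle B}\widehat y^{\,2}\,\mathrm dx\Big\}=o(\varepsilon^5).
$$
By (3.2), we have
$$
\operatorname{div}((\sigma^2-1)X)=2(\sigma^2-1)+O(\widehat y^{\,2}),
$$
$$
\zeta+\tau\cdot\mathrm DX\tau=1+n_\theta^2-(\sigma-1)n_r^2+O(\widehat y^{\,2}+\widehat yn_\theta^2).
$$
By (3.3), $(\sigma-1)n_r^2$ differs from $(\sigma-1)_+n_r$ by at most $C\widehat y\omega+(\omega-n_\theta^2)$. Using (5.4) and (5.5) again, we get
$$
\dot V=2V+o(\varepsilon^5),\qquad\dot M=M+S-\tfrac12N+o(\varepsilon^5).
$$

Next, $M-\frac12(S-N)=\int_{\partial\Omega}u\sigma n_r\,\mathrm ds$ is the oriented integral of $u\,r\sigma\,\mathrm d\theta$. The form $\mathrm d\theta$ is invariant under the flow, and $\zeta y\,\partial_y(r\sigma)=O(\widehat y^{\,2})$. Thus, the derivative of this integral equals the integral itself, up to $o(\varepsilon^5)$. It follows that $\dot S-\dot N=3S-2N+o(\varepsilon^5)$, and (3.4) and (5.4) give
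$$
\dot{\mathcal F}=2V+3S-2N+o(\varepsilon^5)=-\tfrac1{12}\varepsilon^5+o(\varepsilon^5).
$$

The expression in braces in (6.1) equals
$$
\mathcal F+\pi+(\lambda_0-\lambda)\|u_t\|_{\Omega_t}^2+(g^2-1)|\Omega_t|+2(c-1)M,
$$
with $\mathcal F$ and $M$ evaluated at $(\Omega_t,u_t)$. The derivatives of $\|u_t\|_{\Omega_t}^2$ and $|\Omega_t|$ are $O(\sqrt Q+|\Omega\triangle B|)=O(\varepsilon^{5/2})$, and their coefficients are $O(\varepsilon^3)$. Therefore,
$$
2(c-1)(m+o(m))=\tfrac1{12}\varepsilon^5+o(\varepsilon^5),
$$
which is the second claim. ∎

*Proof of Theorem 6.1(i).* Suppose that minimizers exist for a sequence $m\to0^+$. By Lemma 6.3, $c>g$ along a subsequence. By (3.1) and (5.4), the total flux satisfies
$$
\int_{\partial\Omega}q\,\mathrm ds=\lambda\|u\|_{1,\Omega}\le2\pi+C\sqrt Q=2\pi+o(\varepsilon^{5/2}). \tag{6.4}
$$
By the isoperimetric inequality, the outer component $\Gamma_0$ of $\partial\Omega$ has length at least $2\pi$. Lemma 6.2 leaves two cases.

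If $u>0$ a.e. on $\Gamma_0$, the total flux is at least $2\pi c=2\pi+\frac\pi4\varepsilon^2+o(\varepsilon^2)$. This contradicts (6.4).

If $u=0$ a.e. on $\Gamma_0$, the insulated part $\partial\Omega\setminus Z$ lies on the other components. By Theorem 5.1(ii), its length is at least $\varepsilon$. So the total flux is at least $2\pi g+c\varepsilon\ge2\pi+\varepsilon/2$, which again contradicts (6.4). ∎

*Proof of Theorem 6.1(ii).* Suppose that $\Omega$ is a convex minimizer.

*Step 1: $Z$ is at most countable.* By Theorem 2.2, $u$ is continuous on $\partial\Omega$. Outside $Z$, the tangent $\tau$ is locally absolutely continuous, and convexity gives $n\cdot\partial_s\tau\le0$. So (6.3) yields
$$
|\partial_su|^2\le c^2-g^2+\lambda u^2\qquad\text{a.e. on }\partial\Omega\setminus Z.
$$
If $c\le g$, then $Z=\emptyset$ by Grönwall's inequality.

If $c>g$, then $q=c$ a.e. by Lemma 6.2, and $\nabla u$ is bounded by Theorem 2.2. Suppose that $x_0\in Z$ is not a corner of $\Omega$. Along a sequence $\varrho\to0^+$, the functions $u(x_0+\varrho\,\cdot)/\varrho$ converge to a non-negative Lipschitz harmonic function in a half-plane, say $\{x_2>0\}$. The limit vanishes at the origin and has inner normal derivative $c$. By reflection and Liouville's theorem, it equals $cx_2$.

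The rescaled gradients converge boundedly a.e., and the rescaled traces tend to zero locally uniformly. Passing to the limit in the rescaled identity (6.2), we get
$$
(c^2-g^2)\int_{\mathbb R}X_2(x_1,0)\,\mathrm dx_1=0\qquad\text{for all }X,
$$
which is impossible. Thus, $Z$ consists of corners and is at most countable.

*Step 2: upper bound for $\lambda$.* If $w$ is smooth and vanishes near $Z$, then $u+tw\ge0$ on $\partial\Omega$ for small $|t|$. The second variation gives
$$
\|\nabla w\|_\Omega^2+\tfrac1m\Big(\int_{\partial\Omega}w\,\mathrm ds\Big)^2\ge\lambda\|w\|_\Omega^2.
$$
The compact set $Z$ has zero capacity, so this inequality extends to all $w\in H^1(\Omega)$. Following [8], we test with Neumann eigenfunctions: some non-trivial combination of the first two has zero boundary integral. Hence, $\lambda$ is at most the first non-zero Neumann eigenvalue of $\Omega$. By the Szegő–Weinberger inequality (*cf*. [23]), the latter is at most that of $B$, which is $1.8411\ldots^2<3.4$.

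*Step 3: lower bound for $\lambda$.* Let $u^*$ be the radially decreasing rearrangement of $u$, and let $\varrho(t)$ be the radius of $\{u^*>t\}$. Set
$$
F(\varrho):=\frac1{2\pi\varrho}\int_{\{r<\varrho\}}u^*\,\mathrm dx.
$$
Then, $F\le\|u\|_\Omega/\sqrt{4\pi}$. Moreover, $F(r)=|\nabla w|$ for the solution $w\in H_0^1(B)$ of $-\Delta w=u^*$. As the level sets of $u$ in $\Omega$ are null sets, it follows that
$$
\|F(\varrho(u))\|_\Omega=\|\nabla w\|_B\le\|u\|_\Omega/\sqrt{\lambda_0}.
$$
The isoperimetric inequality and the coarea formula give
$$
\|u\|_\Omega^2=\int_0^{\sup u}2\pi\varrho(t)F(\varrho(t))\,\mathrm dt\le\int_\Omega F(\varrho(u))|\nabla u|\,\mathrm dx+M\sup F\le\|u\|_\Omega\Big\{\frac{\|\nabla u\|_\Omega}{\sqrt{\lambda_0}}+\frac M{\sqrt{4\pi}}\Big\}.
$$
By the Cauchy–Schwarz inequality, $\lambda^{-1}\le\lambda_0^{-1}+\frac m{4\pi}$. Since $\lambda_0>5.78$ and $m\le\frac32$, we obtain $\lambda>3.4$. This contradicts Step 2. ∎

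**Remark 6.4** (scope of the results).

(i) The constant $m_1$ comes from a compactness argument and is not explicit. We do not describe the shape on the whole interval $(0,m_0)$. Theorem 6.1(ii) covers the three values $m<m_0$ computed in [4].

(ii) Theorem 6.1 does not exclude minimizers in larger classes, such as an $SBV$-relaxation of the kind introduced in [8]. The proof of Lemma 4.6 suggests that the boundary of such a minimizer winds like a slow logarithmic spiral at the end points of the insulated arc. This is a heuristic and is not proved here.
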